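\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Sp}{\mathrm{Sp}\,}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\del}{\partial}
\newcommand{\fg}{(\phi,\Gamma)}
\newcommand{\ua}{{\underline{a}}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newenvironment{pf}
{\medskip\noindent {\it Proof --- \ }}
{\hfill\nobreak $\Box$ \par\bigbreak}

\begin{document}

\baselineskip 16pt

\title[Semi-continuity of Selmer ranks]{Semi-continuity of Selmer ranks without finiteness of cohomology}
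\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bella\"iche's theorem on the dimension of the Bloch-Kato Selmer group in a
trianguline family of Galois representations. It uses no finiteness or base change theorem for
cohomology, either of Galois groups or of $\fg$-modules. An explicit left inverse of $\phi-1$ modulo
an operator of finite rank shows that the Selmer cocycles form the kernel of a matrix of analytic
functions, and the theorem follows by taking minors. The argument works over any affinoid base.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The following notation is fixed once and for all.

The letter $K$ denotes a number field, and $p$ an odd prime that is totally split in $K$. We write
$\Sigma_p$ for the set of places dividing $p$, and choose a finite set $\Sigma \supset \Sigma_p$ of
finite places. The group $G_{K,\Sigma}$ is the largest quotient of the absolute Galois group of $K$
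that is unramified at the finite places outside $\Sigma$. The local Galois group at $v$ is $G_v$, with
inertia subgroup $I_v$; thus $G_v=G_{\Q_p}$ for $v \in \Sigma_p$. The cyclotomic character $\omega_p$
has Hodge-Tate weight $-1$.

Throughout, $S$ is an affinoid algebra over $\Q_p$. The residue field of $x \in \Sp S$ is $L(x)$, and
a subscript $x$ on an $S$-module or an $S$-linear map means $-\otimes_S L(x)$. A {\it family of
representations} over $S$ is a finite locally free $S$-module with a continuous $S$-linear group
action. An integer-valued function $h$ on a subset $Z$ of $\Sp S$ is {\it upper semi-continuous} if
each set $\{x \in Z,\ h(x) \geq k\}$ is the intersection of $Z$ with a Zariski closed subset.

\par \bigskip

Our purpose is to give a simpler proof of the main theorem of \cite{Be}. That theorem concerns the
Selmer groups
\begin{equation} \label{selmer}
H^1_f(G_{K,\Sigma},V_x)=\ker\Big(H^1(G_{K,\Sigma},V_x) \rightarrow
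\prod_{v \in \Sigma_p} H^1(G_v,V_x \otimes_{\Q_p} B_\crys)\Big)
\end{equation}
of the members of a family $V$. The variants $H^1_e$ and $H^1_g$ are obtained with $B_\crys^{\phi=1}$
and $B_\dr$ in place of $B_\crys$. Some restriction on $x$ is unavoidable. As observed in \cite{Be},
the $\Q_p(n)$ with $n$ in a fixed odd class modulo $p-1$ lie in a single family, and their Selmer
groups have dimension $1$ for $n>1$ but $0$ for $n<0$. We recall the terms in which the restriction is
expressed.

A $\fg$-module $D$ of rank $d$ over the Robba ring $\RR_S$ is {\it trianguline} when it comes with an
increasing filtration by $\fg$-submodules with graded pieces
$\Fil^iD/\Fil^{i-1}D \simeq \RR_S(\delta_i)$, for continuous characters
$\delta_1,\dots,\delta_d:\Q_p^\ast \rightarrow S^\ast$ (see \S\ref{robba}). A family $V$ of
representations of $G_{\Q_p}$ is trianguline when its $\fg$-module $D^\dag(V)$ is, and then so are all
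the $V_x$. Suppose that $S$ is a field. The {\it weights} of $D$ are the numbers $s_i=-\delta_i'(1)$;
for $D=D^\dag(V)$ they are the Hodge-Tate-Sen weights of $V$. One calls $D$, or $V$, {\it
non-critical} if the weights are integers with $s_1<\dots<s_d$, and {\it non-exceptional} if no
$\delta_i$ has the form $z \mapsto z^k$ or $z \mapsto z^k|z|$ with $k \in \Z$.

\begin{theorem} \label{main}
Let $V$ be a family of representations of $G_{K,\Sigma}$ of rank $d$ over $S$, trianguline at every
$v \in \Sigma_p$. Given integers $\ua=(a_v)_{v \in \Sigma_p}$ between $0$ and $d$, let $Z_\ua$ consist
of the $x \in \Sp S$ such that, for all $v \in \Sigma_p$, the representation $(V_x)_{|G_v}$ is
non-critical and non-exceptional and has exactly $a_v$ negative weights. Then
$x \mapsto \dim_{L(x)} H^1_f(G_{K,\Sigma},V_x)$ is upper semi-continuous on $Z_\ua$.

In particular, if $S$ is a domain of dimension $1$, there is an integer $n_\ua \geq 0$ such that
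$\dim H^1_f(G_{K,\Sigma},V_x) \geq n_\ua$ for all $x \in Z_\ua$, with equality outside a finite set.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] The last assertion is \cite[Theorem 1]{Be}, where $p$ is also assumed totally split (see
Remark 1(ii) and \S4 there). As in that paper, $H^1_e=H^1_f=H^1_g$ at the points of $Z_\ua$
(Prop.~\ref{local}).

\item[(ii)] The statement in \cite{Be} reads ``non-positive'' where we have ``negative''. This is a
slip: the discussion preceding that statement counts negative weights, and the proof uses
$s_{a_v}<0$. Taken literally, the statement is false (\S\ref{zero}).

\item[(iii)] Definition (\ref{selmer}) is the one of \cite{Be}, and it imposes nothing at the places
of $\Sigma - \Sigma_p$. In \S\ref{away} we show what survives, and what does not, if classes are
required to be unramified there.

\item[(iv)] The first assertion allows $S$ to be singular and of any dimension. We claim no novelty
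for this generality, which is also within reach of \cite{Po2} and \cite{KPX}. It costs nothing here.
\end{itemize}
\end{remark}

Here is how the proof compares with earlier ones. All of them start from an idea of Pottharst
\cite{Po1}, after Greenberg: on $Z_\ua$, the condition at $v$ says that a class dies in the cohomology
of $D^-=D^\dag(V_{|G_v})/\Fil^{a_v}$. Bella\"iche then proves that the $H^i(G_{K,\Sigma},V)$ are finite
over $S$, proves the same for $H^1(D^-)$ by carrying Colmez's rank one computations \cite{Co} over to
families, and controls specialization by the torsion in certain modules. The later approach is through
the Selmer complexes of \cite{Po2}. It needs finiteness and base change for Galois cohomology and for
the cohomology of $\fg$-modules. The latter is a theorem of Chenevier \cite{Ch} for trianguline
families and of Kedlaya, Pottharst and Xiao \cite{KPX} in general. Finiteness has since been reproved
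by the Cartan-Serre method \cite[Theorem 3.5, Remark 3.8]{KL2} and by a six functor formalism
\cite{Mi}.

Our observation is that these theorems can be left out. The cokernel of $\phi-1$ is not finite, so any
proof that $H^1(D^-)$ is finite must analyze the action of $\Gamma$. But semi-continuity holds for the
solutions of any linear system with finitely many {\it unknowns}, however many equations it has
(Lemma~\ref{kernel}). Our unknowns are a Galois cocycle and an element $y$ that trivializes it in
$D^-$. The cocycle is determined by finitely many of its values (Prop.~\ref{universal}). The element
$y$ is determined by $(\phi-1)y$ and finitely many scalars, by a one-line identity and a geometric
series (Prop.~\ref{inverse}). The group $\Gamma$ merely contributes further equations. So no
$H^2$ appears, and the base is never normalized or shrunk. The only result on families that we quote
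is the construction of the functor $D^\dag$ (\S\ref{Ddag}). We also reprove Pottharst's comparison
(Prop.~\ref{local}), from classical facts on a single representation.

\par \medskip

{\bf Sources of the ideas.} Treating the two halves of a Laurent series separately, one with $\phi$
and the other with $\psi$, is a device used in \cite[\S3]{KPX} to show that $\psi-1$ has finite
cokernel. Prop.~\ref{inverse} can be seen as a transposed form of that argument, and the gain of
convergence it exploits is also the basis of \cite{KL2}. Lemma~\ref{kernel} is the usual reduction of
a Fredholm problem to a finite one. Prop.~\ref{universal} combines the description of cocycles by
generators and relations \cite{We} with Mazur's $p$-finiteness condition \cite{Ma}.
Prop.~\ref{local} is the variant given in \cite{Be} of \cite[Theorem 3.1]{Po1}, and its proof uses
Tate's theorem in the manner of \cite{Po1} and \cite[Prop. 2.3.4]{BC}.

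\section{Formalism of linear systems in a family}

\subsection{The variation of a kernel}

Let $\RR_S$ be the Robba ring (\S\ref{robba}). For now it only matters that its elements are Laurent
series with coefficients in $S$, and that an element has image $0$ in $(\RR_S)_x=\RR_{L(x)}$ exactly
when all its coefficients vanish at $x$.

\begin{definition}
An $S$-linear map $f:N \rightarrow N'$ is {\it almost left invertible} if there are an integer $n$ and
$S$-linear maps $P:N' \rightarrow N$, $\alpha:N \rightarrow S^n$, $\beta:S^n \rightarrow N$ such that
$$\id_N=Pf+\beta\alpha.$$
\end{definition}

\begin{lemma} \label{kernel}
Let $f:N \rightarrow N'$ be almost left invertible, where $N'$ is a finite direct sum of copies of $S$
and $\RR_S$. Then $x \mapsto \dim \ker f_x$ is finite and upper semi-continuous on $\Sp S$.
\end{lemma}

\begin{pf}
Put $g=(f\beta,\ \alpha\beta-1):S^n \rightarrow N' \oplus S^n$. Every $y \in \ker f_x$ satisfies
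$y=\beta_x\alpha_xy$. It follows that $\alpha_x$ and $\beta_x$ are inverse bijections between
$\ker f_x$ and $\ker g_x$. Taking Laurent coefficients, we view $g$ as a matrix over $S$ with $n$
columns and countably many rows. For $1 \leq k \leq n$, we have $\dim \ker g_x \geq k$ if and only if
all its minors of size $n-k+1$ vanish at $x$.
\end{pf}

\subsection{The universal cocycle}

Finite $S$-modules carry their canonical Banach topology, and $Z^1$ denotes continuous $1$-cocycles.

\begin{prop} \label{universal}
Let $V$ be a family of representations of $G=G_{K,\Sigma}$ over $S$. There are a finite $S$-module $Q$
and a cocycle $c \in Z^1(G,V \otimes_S Q)$ such that, for every $x \in \Sp S$, the map
$$\Hom_S(Q,L(x)) \rightarrow Z^1(G,V_x), \qquad \lambda \mapsto c_\lambda=(1 \otimes \lambda) \circ c$$
is an isomorphism.
\end{prop}

\begin{pf}
We first replace $G$ by a finitely generated group. Choose an open normal subgroup $U$ whose elements
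$g$ satisfy $\|g-1\| \leq 1/p$ on $V$. It acts on $V$ through a pro-$p$ group. Let $U/H$ be the largest
pro-$p$ quotient of $U$. Then $H$ acts trivially on $V$ and has no non-trivial pro-$p$ quotient. A
cocycle $G \rightarrow V_x$ restricts to a homomorphism on $H$, with compact and hence pro-$p$ image,
so it factors through $G/H$. By the Hermite-Minkowski theorem $\Hom(U,\F_p)$ is finite. Therefore
$U/H$, and with it $G/H$, is topologically finitely generated. Write $G/H=F/J$, with $F$ the free
profinite group on $g_1,\dots,g_r$.

For a finite $S$-module $N$, evaluation at the $g_i$ is a bijection
$Z^1(F,V \otimes N) \rightarrow (V \otimes N)^r$. Injectivity is clear. For surjectivity, let
$w_1,\dots,w_r$ be given. The closed $\Z_p$-span $\Lambda$ of their orbits is compact, so
$\Lambda \rtimes F$ is profinite, and $g_i \mapsto (w_i,g_i)$ defines a section
$F \rightarrow \Lambda \rtimes F$, that is, a cocycle.

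Thus $Z^1(F,V \otimes N)=\Hom_S(Q_0,N)$ functorially in $N$, where $Q_0=(V^\ast)^r$. Let
$c_0 \in Z^1(F,V \otimes Q_0)$ correspond to the identity of $Q_0$. A cocycle of $F$ comes from $F/J$
exactly when it vanishes on $J$. So we may take for $Q$ the quotient of $Q_0$ by the span of the
$(\ell \otimes 1)(c_0(h))$, for $\ell \in V^\ast$ and $h \in J$, and for $c$ the image of $c_0$.
\end{pf}

\section{Families of $\fg$-modules}

\subsection{Reminders}

\subsubsection{The Robba ring and its operators} \label{robba}

Fix a Banach algebra norm on $S$. For $0<r<1$, let $\OO_r$ be the ring of series
$f=\sum_{i \in \Z} f_iT^i$ with $f_i \in S$ and $|f_i|r^i \rightarrow 0$ as $|i| \rightarrow \infty$.
It is complete for $|f|_r=\max |f_i|r^i$. The Robba ring $\RR_S$ consists of the series that lie in
$\OO_r$ for all $r$ close enough to $1$. If $A$ is a finite $S$-algebra, then
$\RR_S \otimes_S A=\RR_A$, by the open mapping theorem applied to a finite presentation of the module
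$A$.

The operator $\phi$ and the elements $\gamma$ of $\Gamma=\Z_p^\ast$ act by the substitutions
$T \mapsto (1+T)^p-1$ and $T \mapsto (1+T)^\gamma-1$. The usual left inverse $\psi$ of $\phi$ is given
by $\phi(\psi f)=\frac1p\sum_{\zeta^p=1} f(\zeta(1+T)-1)$. For $r>p^{-1/(p-1)}$ and $i \in \Z$ we have
$|\phi(T^i)|_r=r^{pi}$ and $|(\zeta(1+T)-1)^i|_r=r^i$, hence
$|\psi(T^i)|_{r^p}=|\phi\psi(T^i)|_r \leq p\,r^i$. So for such $r$, applying these operators term by
term gives bounded $S$-linear maps
\begin{equation} \label{radii}
\phi:\OO_r \rightarrow \OO_{r^{1/p}}, \qquad \psi:\OO_r \rightarrow \OO_{r^p}.
\end{equation}

A $\fg$-module is a finite projective $\RR_S$-module $D$, spanned by $\phi(D)$, on which $\phi$ and
$\Gamma$ act by commuting continuous semi-linear maps. The module $\RR_S(\delta)$ has a basis vector
on which $\phi$ acts by $\delta(p)$ and $\gamma$ by $\delta(\gamma)$.

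\subsubsection{The $\fg$-module of a family} \label{Ddag}

We use the construction of Berger and Colmez \cite{BeCo}, completed by Kedlaya and Liu \cite{KL1}, in
the form recorded in \cite[Theorem 2.2.17]{KPX}: {\it for each affinoid algebra $A$, $D^\dag$ is an
exact $A$-linear functor from families of representations of $G_{\Q_p}$ over $A$ to $\fg$-modules over
$\RR_A$, which sends the trivial family $A$ to $\RR_A$ and commutes with base change in $A$.}

\subsection{A left inverse of $\phi-1$ modulo finite rank}

The next proposition is the heart of the proof. It involves neither $\Gamma$ nor a triangulation.

\begin{prop} \label{inverse}
Let $D$ be a finite free $\RR_S$-module with a semi-linear map $\phi$ whose matrix is invertible. Then
$\phi-1:D \rightarrow D$ is almost left invertible.
\end{prop}

\begin{pf}
Identify $D$ with $\RR_S^e$, so that its Frobenius is $\phi_D(y)=\Phi\,\phi(y)$ for an invertible
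matrix $\Phi$. Put $\psi_D(y)=\psi(\Phi^{-1}y)$; then $\psi_D\phi_D=1$. Split each vector of Laurent
series as $y=y_{\geq 0}+y_{<0}$ according to the exponent of $T$, and define
$$P_0y=(\psi_Dy)_{<0}-y_{\geq 0}, \qquad \Theta y=(\phi_Dy)_{\geq 0}+(\psi_Dy)_{<0}.$$
Then $P_0(\phi_Dy-y)=(y-\psi_Dy)_{<0}-(\phi_Dy-y)_{\geq 0}$, that is,
\begin{equation} \label{identity}
P_0(\phi_D-1)=1-\Theta.
\end{equation}

The operator $\Theta$ improves convergence both inwards and outwards. Indeed, fix $\rho$ with
$p^{-1/(p-1)}<\rho<1$ such that $\Phi$ and $\Phi^{-1}$ have entries in $\OO_r$ for all
$r \in [\rho,1)$. The norm $|y_{\geq 0}|_s$ is non-decreasing in $s$, and $|y_{<0}|_s$ is
non-increasing. So (\ref{radii}) shows that
\begin{equation} \label{gain}
\Theta:\OO_r^e \rightarrow \OO_s^e \ \text{ is bounded whenever } \rho \leq r<1 \text{ and }
r^p \leq s \leq r^{1/p}.
\end{equation}
Let $\tau$ be the truncation that keeps the terms $T^i$ with $|i| \leq k$, and put
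$\Theta'=(1-\tau)\Theta$. It also satisfies (\ref{gain}). Comparing monomials, we find
$$|(1-\tau)z|_\rho \leq \rho^{k(1-1/p)}\max(|z|_{\rho^p},|z|_{\rho^{1/p}}).$$
We may therefore fix $k$ so large that $\Theta'$ has norm less than $1$ on $\OO_\rho^e$.

We claim that $\Xi y=\sum_{j \geq 0}(\Theta')^jy$ defines an element of $D$ for every $y \in D$.
Choose $r \geq \rho$ such that $y \in \OO_s^e$ for all $s \in [r,1)$, and fix such an $s$. By
(\ref{gain}), all the terms lie in $\OO_s^e$. By (\ref{gain}) applied repeatedly inwards, they lie in
$\OO_\rho^e$ for $j$ large, and so they tend to $0$ there. By (\ref{gain}) applied repeatedly outwards,
some power of $\Theta'$ is bounded from $\OO_\rho^e$ to $\OO_s^e$, so they tend to $0$ in $\OO_s^e$
too. The series thus converges in $\OO_s^e$ for all $s \in [r,1)$, as claimed.

The map $\Xi$ is $S$-linear, and $\Xi(1-\Theta')=1$. Applying it to (\ref{identity}) gives
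$$1=(\Xi P_0)(\phi_D-1)+\Xi\,\tau\,\Theta.$$
The last term factors through $\tau(D) \simeq S^{e(2k+1)}$.
\end{pf}

\subsection{Pottharst's local condition}

\subsubsection{The obstruction map} \label{obstruction}

Let $V$ be a trianguline family of representations of $G_{\Q_p}$ of rank $d$ over $S$, and let
$0 \leq a \leq d$. Put $D=D^\dag(V)$, $D^+=\Fil^aD$ and $D^-=D/D^+$. The module $D^-$ is free, and its
Frobenius has an invertible triangular matrix. Fix a topological generator $\gamma$ of $\Gamma$, and
let $C$ be the cokernel of the $S$-linear map
$$\del=(\phi-1,\gamma-1):D^- \rightarrow D^- \oplus D^-.$$

Let $A$ be a finite $S$-algebra. A class in $H^1(G_{\Q_p},V \otimes_S A)$ is an extension $E$ of $A$ by
$V \otimes_S A$. Applying $D^\dag$ and dividing by $D^+ \otimes_S A$, we get an exact sequence
$$0 \rightarrow D^- \otimes_S A \rightarrow E^- \rightarrow \RR_A \rightarrow 0.$$
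If $y \in E^-$ lifts $1$, the class of $((\phi-1)y,(\gamma-1)y)$ in $C \otimes_S A$ is independent of
$y$. It is zero exactly when $1$ has a lift fixed by $\phi$ and $\Gamma$. This defines
$$u_A:H^1(G_{\Q_p},V \otimes_S A) \rightarrow C \otimes_S A.$$
The map $u_A$ is $A$-linear, being the map on extension groups induced by an exact $A$-linear functor,
followed by a connecting map. It is natural in $A$, because $D^\dag$ commutes with base change.

\subsubsection{Classical facts over a field} \label{facts}

Let $L$ be a finite extension of $\Q_p$. Put $\BB=B_\dr^+ \otimes_{\Q_p} L$ and $t=\log(1+T)$. Any
$f \in \RR_L$ has, for $n$ large, a Taylor expansion $\iota_n(f)=f(\zeta_{p^n}e^{t/p^n}-1) \in \BB$.
If $\Delta$ is a free $\fg$-module over $\RR_L$, applying $\iota_n$ to the matrices of $\Gamma$
defines, for $n$ large, a free $\BB$-module $M_n(\Delta)$ with a semi-linear action of $G_{\Q_p}$. The
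zeros of $t$ are the $\zeta-1$ with $\zeta \in \mu_{p^\infty}$, and they are simple. Hence
$y \in \Delta[1/t]$ lies in $\Delta$ as soon as $\iota_n(y) \in M_n(\Delta)$ for all large $n$.

We quote three results, in which $W$ is a representation of $G_{\Q_p}$ over $L$.
\begin{itemize}
\item[(A)] (Berger \cite[Th\'eor\`eme 3.6 and \S5.3]{Ber}.) Functorially in $W$, we have
$D_\crys(W)=D^\dag(W)[1/t]^\Gamma$ as $\phi$-modules, and $M_n(D^\dag(W))=B_\dr^+ \otimes_{\Q_p} W$
for $n$ large.

\item[(B)] (Tate \cite[\S3.3]{Ta}.) For $j \neq 0$, the groups $H^0$ and $H^1$ of $G_{\Q_p}$ in
$\C_p(j)$ vanish. By the $t$-adic filtration, $H^1(G_{\Q_p},t^k\BB)=0$ for $k>0$, and
$H^0(G_{\Q_p},\BB[1/t]/t^k\BB)=0$ for $k \leq 0$.

\item[(C)] (Bloch and Kato \cite[Prop. 3.8, Cor. 3.8.4]{BK}.) If $W$ is de Rham and
$D_\crys(W)^{\phi=1}=D_\crys(W^\ast(1))^{\phi=1}=0$, then the subspaces $H^1_e$, $H^1_f$ and $H^1_g$ of
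$H^1(G_{\Q_p},W)$ coincide.
\end{itemize}

\begin{lemma} \label{weights}
Let $\Delta$ be a trianguline $\fg$-module over $\RR_L$ whose characters $\delta_i$ have integer
weights $s_i$.
\begin{itemize}
\item[(i)] If all $s_i<0$, then $H^1(G_{\Q_p},M_n(\Delta))=0$ for $n$ large.
\item[(ii)] If all $s_i \geq 0$, then $\Delta[1/t]^\Gamma \subset \Delta$.
\item[(iii)] If no $\delta_i$ is of the form $z \mapsto z^k$, then $\Delta[1/t]^{\phi=1,\Gamma}=0$.
\end{itemize}
\end{lemma}

\begin{pf}
On $\Gamma$, the character $\delta_i$ is $z^{-s_i}$ times a character of finite order. Since
$\overline{\Q}_p \subset B_\dr^+$, Hilbert's Theorem 90 gives
$M_n(\RR_L(\delta_i)) \simeq t^{-s_i}\BB$, and $M_n(\Delta)$ is a successive extension of these
modules. So (i) follows from (B). In case (ii), (B) shows that $M_n(\Delta)[1/t]/M_n(\Delta)$ has no
non-zero invariants. Hence any $y \in \Delta[1/t]^\Gamma$ has $\iota_n(y) \in M_n(\Delta)$ for all
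large $n$, and lies in $\Delta$.

For (iii) we may assume that $\Delta=\RR_L(\delta)$, of weight $s$. Let $f \in \RR_L[1/t]$ be the
coordinate of a non-zero invariant. Then $t^{-s}f$ is fixed by an open subgroup of $\Gamma$, so it is
killed by the infinitesimal generator $t(1+T)\frac{d}{dT}$, and is a constant. The invariance under
$\phi$ and $\Gamma$ now reads $\delta(z)=z^{-s}$, which was excluded.
\end{pf}

\subsubsection{Comparison with the Bloch-Kato condition}

\begin{prop} \label{local}
In the setting of \S\ref{obstruction}, suppose that $S=L$ is a field, and that $V$ is non-critical and
non-exceptional with exactly $a$ negative weights. Then $V^{G_{\Q_p}}=0$, the map $\del$ is injective,
and
$$\ker u_L=H^1_e(G_{\Q_p},V)=H^1_f(G_{\Q_p},V)=H^1_g(G_{\Q_p},V).$$
\end{prop}

\begin{pf}
Lemma~\ref{weights}(iii) applies to $D^-$, to $D$, and to $D^\dag(V^\ast(1))$, whose characters are the
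$z \mapsto \delta_i(z)^{-1}z|z|$. So $\del$ is injective and, by (A), $D_\crys(V)^{\phi=1}$ and
$D_\crys(V^\ast(1))^{\phi=1}$ vanish. In particular $V^{G_{\Q_p}}=0$. Moreover $V$ is de Rham. Indeed,
$t^{s_i}\Fil^{i-1}D$ has negative weights, so by Lemma~\ref{weights}(i) the element $1$ of
$M_n(t^{s_i}\RR_L(\delta_i)) \simeq \BB$ lifts to an invariant of $M_n(t^{s_i}\Fil^iD)$. These $d$
invariants form a basis of $M_n(D)[1/t]=B_\dr \otimes V$ over $\BB[1/t]$. By (C), it is now enough to
prove that $H^1_e \subset \ker u_L \subset H^1_g$. Let $E$ be an extension of $L$ by $V$.

If the class of $E$ is in $H^1_e$, then $1$ has a lift in
$D_\crys(E)^{\phi=1}=D^\dag(E)[1/t]^{\phi=1,\Gamma}$. The weights of $E^-=D^\dag(E)/D^+$ are
$s_{a+1},\dots,s_d,0$, and none is negative. By Lemma~\ref{weights}(ii), the image of the lift in
$E^-[1/t]$ lies in $E^-$. So $u_L(E)=0$.

If $u_L(E)=0$, then $1$ has an invariant lift in $E^-$. The inverse image in $D^\dag(E)$ of the line it
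spans is an extension $\Delta$ of $\RR_L$ by $D^+$. The weights of $D^+$ are negative, so by
Lemma~\ref{weights}(i) the element $1$ lifts to an invariant of
$M_n(\Delta) \subset B_\dr^+ \otimes E$. So the class of $E$ is in $H^1_g$.
\end{pf}

\section{Proof of Theorem~\ref{main}} \label{proof}

Write $G=G_{K,\Sigma}$. We carry out the construction of \S\ref{obstruction} at each $v \in \Sigma_p$,
with $a=a_v$, and take the direct sum over $v$. This gives a free $\fg$-module $D^-$, a map $\del$ with
cokernel $C$, and $A$-linear maps $u_A:Z^1(G,V \otimes_S A) \rightarrow C \otimes_S A$, natural in the
finite $S$-algebra $A$. Let $Q$ and $c$ be as in Prop.~\ref{universal}.

The obstructions of all the cocycles $c_\lambda$ come from a single element. To see this, take
$A=S \oplus Q$ with $Q^2=0$. View $c$ as a cocycle with values in $V \otimes_S A$, and let $\xi$ be the
component of $u_A(c)$ in $C \otimes_S Q$. Given $x$ and $\lambda \in \Hom_S(Q,L(x))$, the morphism
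$$A \rightarrow L(x)[\varepsilon]/(\varepsilon^2), \qquad (s,q) \mapsto s(x)+\lambda(q)\varepsilon$$
sends $c$ to $\varepsilon c_\lambda$. By naturality and linearity, it sends $u_A(c)$ to
$\varepsilon\,u_{L(x)}(c_\lambda)$. Comparing the coefficients of $\varepsilon$, we get
\begin{equation} \label{xi}
u_{L(x)}(c_\lambda)=(1 \otimes \lambda)(\xi).
\end{equation}

Choose generators $q_1,\dots,q_m$ of $Q$, and let $R:S^m \rightarrow S^{m'}$ be a matrix whose rows
generate their relations. Setting $\lambda_j=\lambda(q_j)$ identifies $\Hom_S(Q,L(x))$ with
$\ker R_x$. Lift $\xi$ to $\sum_j b_j \otimes q_j$ with $b_j \in D^- \oplus D^-$, and consider
$$f:S^m \oplus D^- \rightarrow S^{m'} \oplus D^- \oplus D^-, \qquad
f(\lambda,y)=\Big(R\lambda,\ \del y-\sum_j \lambda_jb_j\Big).$$

The map $f$ is almost left invertible. Indeed, write $1=P(\phi-1)+\beta\alpha$ on $D^-$, by
Prop.~\ref{inverse}. The middle component of $f(\lambda,y)$ has the form $z=(\phi-1)y-b'\lambda$ with
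$b'$ linear, and
$$(\lambda,y)=(0,Pz)+(\lambda,\ Pb'\lambda+\beta\alpha y).$$
The last term depends only on $(\lambda,\alpha y)$, which lies in a finite free module. By
Lemma~\ref{kernel}, $\dim \ker f_x$ is finite and upper semi-continuous on $\Sp S$.

By (\ref{xi}), the map $(\lambda,y) \mapsto c_\lambda$ sends $\ker f_x$ onto the space of cocycles
killed by $u_{L(x)}$. Now let $x \in Z_\ua$, and apply Prop.~\ref{local} at each $v \in \Sigma_p$. The
map is injective, because $\del_x$ is. Its image consists of the cocycles whose class lies in
$H^1_f(G,V_x)$. The coboundaries form a space of dimension $d$, because $V_x^G=0$. Therefore
$$\dim H^1_f(G,V_x)=\dim \ker f_x-d \qquad \text{for all } x \in Z_\ua,$$
which proves the first assertion.

For the second we may assume that $Z_\ua$ is not empty. Let $n_\ua$ be the least value of
$\dim H^1_f(G,V_x)$ on $Z_\ua$. The points where it is exceeded lie in a proper Zariski closed subset of
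$\Sp S$, and such a subset is finite when $S$ is a domain of dimension $1$. \hfill $\Box$

\section{Complements and examples}

This section justifies the remarks on the formulation of the theorem, and plays no part in its proof.
In both examples $K=\Q$ and $S=\Q_p\langle s \rangle$. We let $\chi$ be the character of an imaginary
quadratic field $K'$ in which $p$ is inert, and we put the primes ramified in $K'$ into $\Sigma$. All
the characters $\delta$ that occur have $\delta(p)=-1$, so none is exceptional.

\subsection{The weight zero} \label{zero}

Let $V=\chi\langle\omega_p\rangle^s$, where $\langle\omega_p\rangle$ is the projection of $\omega_p$ to
$1+p\Z_p$. At an integer $n \geq 0$ divisible by $p-1$, we have $V_n=\chi(n)$, which has exactly one
non-positive weight. For $n>0$ the local groups $H^1_f$ and $H^1$ at $p$ both have dimension $1$, so
the Selmer group is all of $H^1(G_{\Q,\Sigma},\chi(n))$. This is non-zero by the global Euler
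characteristic formula, as $\chi(n)$ is odd. For $n=0$ the Selmer group vanishes, because the class
group of $K'$ is finite. So the lower bound in the theorem fails if the weight $0$ is counted together
with the negative weights.

\subsection{Conditions away from $p$} \label{away}

Let $H^1_{f,\ur}(V_x) \subset H^1_f(G_{K,\Sigma},V_x)$ be the subspace of classes that are unramified
at every $v \in \Sigma - \Sigma_p$. By local duality, the two spaces are equal if
$H^0(G_v,V_x^\ast(1))=0$ for all such $v$.

In general, add to the system of \S\ref{proof} an unknown $w_v \in V$ for each such $v$, with the
equations $c_\lambda(h)=(h-1)w_v$ for $h \in I_v$. Since $S$ is Noetherian, these amount to finitely
many scalar equations. Since $V$ is a direct summand of a finite free module, the system remains almost
left invertible. We conclude that
$$x \mapsto \dim H^1_{f,\ur}(V_x)+\sum_{v \in \Sigma - \Sigma_p}\dim V_x^{I_v}$$
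is upper semi-continuous on $Z_\ua$. Suppose that $S$ is a domain of dimension $1$ and that $Z_\ua$ is
infinite. Each $\dim V_x^{I_v}$ is constant outside a finite set. Hence $\dim H^1_{f,\ur}(V_x)$ has a
generic value on $Z_\ua$, and this value is a lower bound at every point of $Z_\ua$ where no
$\dim V_x^{I_v}$ jumps.

At the remaining points the bound can fail. Let $\ell \in \Sigma$ be a prime that splits in $K'$, and
let $V$ be the twist by $\chi$ of the extension of $S$ by $S(1)$ defined by $s$ times the Kummer class
of $\ell$. The weights are $-1<0$, so every point lies in $Z_{(1)}$. Take a generator $\varpi$ of a
power of a prime of $K'$ above $\ell$. The Kummer class of $\varpi/\bar\varpi$ is a non-zero element of
$H^1_f(G_{\Q,\Sigma},\chi(1))$, and its image in $H^1_f(G_{\Q,\Sigma},V_x)$ is non-zero since
$\chi \neq 1$. For $x \neq 0$, the representation $V_x^\ast(1) \simeq V_x$ has no invariants at $\ell$,
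so this image is unramified at $\ell$ and $H^1_{f,\ur}(V_x) \neq 0$. But $V_0=\chi(1) \oplus \chi$, and
$H^1_{f,\ur}(V_0)=0$ because the unit group and the class group of $K'$ are finite.

\end{document}
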